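\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\newcommand{\ii}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\G}{\mathcal{G}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short construction of doubly-connected V-states\\ for quasi-geostrophic shallow-water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Roulley's theorem that, for the quasi-geostrophic shallow-water equations, two branches of $\m$-fold doubly-connected V-states bifurcate from every annulus when $\m$ is large. The bifurcation is carried out among merely continuous interfaces, and their regularity is read off afterwards from a level-set equation. No H\"older estimate for singular boundary integrals and no large-order expansion of Bessel functions is needed. The proof also gives an explicit threshold for $\m$.
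\end{abstract}

\tableofcontents

\section{QGSW equations and main result}

For $\lambda>0$, the quasi-geostrophic shallow-water equations transport a potential vorticity $q$ in the plane $\R^2\simeq\mathbb{C}$ according to
\begin{equation}\label{QGSW}
\partial_tq+\mathbf{v}\cdot\nabla q=0,\qquad \mathbf{v}=\nabla^{\perp}(\Delta-\lambda^2)^{-1}q,\qquad\nabla^\perp=(-\partial_2,\partial_1).
\end{equation}
A bounded domain $D$ is a \emph{V-state} with angular velocity $\Omega$ if $q(t,\cdot)=\mathbf{1}_{e^{\ii\Omega t}D}$ is a weak solution of \eqref{QGSW}. It is \emph{$\m$-fold} if $e^{2\ii\pi/\m}D=D$, and \emph{doubly-connected} if it is the region between two nested Jordan curves. The annulus
$$A_b:=\{x\in\mathbb{C}:\ b<|x|<1\},\qquad b\in(0,1),$$
is a V-state for every $\Omega$. We look for non-radial ones close to it.

For the Euler equations ($\lambda=0$), V-states bifurcating from the disc were computed by Deem and Zabusky \cite{DZ78} and constructed by Burbea \cite{B82} and by Hmidi, Mateu and Verdera \cite{HMV13}. Recent accounts are \cite{G26,H26}. De la Hoz, Hmidi, Mateu and Verdera \cite{HHMV16} found two $\m$-fold branches issuing from $A_b$ whenever
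\begin{equation}\label{Euler}
\tfrac{\m(1-b^2)}{2}>1+b^{\m}.
\end{equation}
For $\lambda>0$, the disc was treated by Dritschel, Hmidi and Renault \cite{DHR19}, and the annulus, for large $\m$, by Roulley \cite{R22}. Hmidi, Xue and Xue \cite{HXX25} gave a second proof of Roulley's result, within their theory of completely monotone kernels \cite{HXX23}.

The proofs in \cite{R22} and \cite{HXX25} both treat the contour dynamics equation as a map between H\"older spaces that loses one derivative, and both contain three technical steps. The differentiability of this map rests on singular integral estimates, taken from \cite{DHR19} and \cite{HXX23} respectively. The range of its linearization is identified through the Szeg\H{o} projection or a Mikhlin-type theorem. Resonances are excluded by an asymptotic study of the eigenvalues. Our purpose is to prove the theorem without these steps.

With $I_n$ and $K_n$ the modified Bessel functions, put
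$$\Omega_n(x):=I_1(x)K_1(x)-I_n(x)K_n(x),\qquad \Lambda_n:=I_n(\lambda b)K_n(\lambda).$$
The following statement contains \cite[Thm.~1.1]{R22}.

\begin{theo}\label{main}
Let $\lambda>0$ and $b\in(0,1)$. There is an integer $N(\lambda,b)\geqslant2$ such that the inequality
\begin{equation}\label{threshold}
b\big[\Omega_{\m}(\lambda)+\Omega_{\m}(\lambda b)\big]-(1+b^2)\Lambda_1>2b\Lambda_{\m}
\end{equation}
holds exactly for the integers $\m\geqslant N(\lambda,b)$. For each such $\m$, two curves of $\m$-fold doubly-connected V-states bifurcate from $A_b$, at the angular velocities
\begin{equation}\label{speeds}
\begin{aligned}
\Omega_{\m}^{\pm}&=\frac{1-b^2}{2b}\Lambda_1+\frac12\Big(\Omega_{\m}(\lambda)-\Omega_{\m}(\lambda b)\Big)\\
&\quad\pm\frac{1}{2b}\sqrt{\Big(b\big[\Omega_{\m}(\lambda)+\Omega_{\m}(\lambda b)\big]-(1+b^2)\Lambda_1\Big)^2-4b^2\Lambda_{\m}^2}.
\end{aligned}
\end{equation}
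Their boundaries are of class $C^{1+\alpha}$ for all $\alpha\in(0,1)$.

More precisely, for each sign there is a curve $s\in(-s_0,s_0)\mapsto(\Omega(s),u(s))$, continuous in $\R\times C^{1+\alpha}(\T)^2$ for all $\alpha\in(0,1)$, along which the domain
\begin{equation}\label{Du}
D_u:=\big\{re^{\ii\theta}:\ b^2+2u_2(\theta)<r^2<1+2u_1(\theta)\big\}
\end{equation}
is an $\m$-fold V-state with angular velocity $\Omega(s)$. Moreover $\Omega(0)=\Omega_{\m}^{\pm}$ and $u(s)=s\,\xi\cos(\m\theta)+o(s)$ uniformly in $\theta$, where both components of $\xi\in\R^2$ are non-zero.
\end{theo}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item As $\lambda\to0$ one has $\Lambda_n\to\frac{b^n}{2n}$ and $\Omega_n(\lambda)\to\frac{n-1}{2n}$, so \eqref{threshold} turns into the Euler condition \eqref{Euler}.
\item The later journal version of \cite{R22} adds that the boundaries are analytic. That supplement is not part of the statement considered here, and we do not reprove it.
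\end{enumerate}
\end{remark}

Here is the plan of the proof. In Section \ref{sec2} we require the relative stream function to be constant on each interface, and we do not differentiate this condition. The resulting equation makes sense for continuous interfaces, and one pointwise kernel bound shows that it is of class $C^1$ in the uniform norm. In Section \ref{sec3} we find that its linearization is a constant diagonal matrix plus a convolution. The entries of its $2\times2$ Fourier symbol are monotone in the frequency, which excludes resonances by direct comparison. In Section \ref{sec4} we apply the Crandall--Rabinowitz theorem. The interfaces so obtained are non-critical level curves of a $C^{1+\alpha}$ function, hence are of class $C^{1+\alpha}$.

Several ingredients are borrowed. Evaluating a potential on the unknown boundary is the classical approach to figures of equilibrium \cite{L33}. The parametrization \eqref{Du} and the form of the linearized operator are those of \cite{HXX23,HXX25}. Deducing boundary regularity from the non-degeneracy of the stream function is a familiar device, see \cite{HMW20,CJS24}, and a Fredholm index argument is used for the present model in \cite{BGR26}. The conclusion of Lemma \ref{monotone} is known from \cite{HXX25}, where it is obtained with Chebyshev polynomials; we give a direct proof. The simplification comes from running the bifurcation in the space of continuous functions and from the comparison in Proposition \ref{spectrum}. Apart from textbook analysis, we use only the elliptic estimate \eqref{elliptic} and the classical facts stated in the two appendices.

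\medskip
\noindent\textbf{Notation.} We write $\T=\R/2\pi\mathbb{Z}$, $f*h(\theta)=\int_{\T}f(\eta)h(\theta-\eta)\,d\eta$, and $\widehat h(n)=\frac1\pi\int_{\T}h(\theta)\cos(n\theta)\,d\theta$ for even $h$. Constants in $\lesssim$ depend only on $\lambda$ and $b$.

\section{Functional settings}\label{sec2}

\subsection{Boundary equations}

Let $\G(x):=\frac{1}{2\pi}K_0(\lambda|x|)$ be the fundamental solution of $\lambda^2-\Delta$. For $2<\ell<\infty$, convolution with $\G$ is bounded from $L^\ell(\R^2)$ to $W^{2,\ell}(\R^2)$, see \cite[Ch.~V, \S3]{S70}. By Morrey's embedding,
\begin{equation}\label{elliptic}
\|\G*f\|_{C^{1+\alpha}(\R^2)}\leqslant C_{\alpha,\lambda}\|f\|_{L^{2/(1-\alpha)}(\R^2)},\qquad\alpha\in(0,1).
\end{equation}
A patch $D$ induces the velocity $-\nabla^\perp\psi$, where $\psi=\G*\mathbf{1}_D$. In the rotating frame, \eqref{QGSW} says that $D$ is a V-state exactly when
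$$\operatorname{div}\Big(\mathbf{1}_D\,\nabla^\perp\big(\psi+\tfrac{\Omega}{2}|x|^2\big)\Big)=0$$
in the sense of distributions. By the divergence theorem, this holds as soon as
\begin{equation}\label{criterion}
\partial D\text{ is of class }C^1\quad\text{and}\quad\psi+\tfrac{\Omega}{2}|x|^2\text{ is constant on each component of }\partial D.
\end{equation}

We use the area-preserving coordinates $z(p,\theta):=\sqrt{2p}\,e^{\ii\theta}$, and set
$$r_1:=1,\qquad r_2:=b,\qquad p_j:=\tfrac12r_j^2,\qquad J:=\big[\tfrac{b^2}{4},1\big].$$
Let $U$ be the open ball of $C(\T)^2$, for the norm $\max_j\|u_j\|_\infty$, with center $0$ and radius $\frac14\min(b^2,1-b^2)$. For $u\in U$ we have $\frac{b^2}{4}<p_2+u_2<p_1+u_1<1$. Thus $D_u$ is doubly-connected, with interfaces $p=p_j+u_j(\theta)$. Define
$$\psi_u:=\G*\mathbf{1}_{D_u},\qquad\Psi_j(u)(\theta):=\psi_u\Big(z\big(p_j+u_j(\theta),\theta\big)\Big),\qquad\Psi:=(\Psi_1,\Psi_2).$$
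Since $\frac12|z(p,\theta)|^2=p$, the second condition in \eqref{criterion} means that $\Omega u+\Psi(u)$ does not depend on $\theta$.

\subsection{Function spaces and regularity of the functional}

Let $X_{\m}\subset C(\T)^2$ be the closed subspace of pairs of real functions that are even, $\frac{2\pi}{\m}$-periodic and of zero mean. For $u\in U\cap X_{\m}$, the domain $D_u$ is invariant under complex conjugation and under the rotation of angle $\frac{2\pi}{\m}$, and so is $\psi_u$. Hence
$$F(\Omega,u):=\Omega u+\Psi(u)-\frac1{2\pi}\int_{\T}\Psi(u)\,d\theta$$
maps $\R\times(U\cap X_{\m})$ into $X_{\m}$. The equation to be solved is $F(\Omega,u)=0$. As $\psi_0$ is radial, $F(\Omega,0)=0$ for all $\Omega$.

\begin{prop}\label{regularity}
The map $\Psi:U\to C(\T)^2$ is of class $C^1$.
\end{prop}

\begin{proof}
For $0<|\eta|\leqslant\pi$ and $y=(y_0,y_1,y_2)\in J^3$, let
$$\Gamma(\eta,y):=\int_{y_2}^{y_1}\G\big(z(y_0,0)-z(p,\eta)\big)\,dp.$$
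This function is smooth, because the argument of $\G$ does not vanish when $\eta\neq0$. Since $\G$ is radial,
\begin{equation}\label{Urysohn}
\Psi_j(u)(\theta)=\int_{-\pi}^{\pi}\Gamma\big(\eta,Y_j[u](\theta,\eta)\big)\,d\eta,
\end{equation}
where
$$Y_j[u](\theta,\eta):=\big(p_j+u_j(\theta),\ p_1+u_1(\theta+\eta),\ p_2+u_2(\theta+\eta)\big).$$
For $p,y_0\in J$, the length of $x=z(y_0,0)-z(p,\eta)$ is bounded above and satisfies
$$|x|^2=\big(\sqrt{2y_0}-\sqrt{2p}\big)^2+8\sqrt{y_0p}\,\sin^2\tfrac{\eta}{2}\gtrsim|y_0-p|^2+\eta^2.$$
By \eqref{small},
$$\G(x)\lesssim|x|^{-1/2}\lesssim|\eta|^{-1/2},\qquad|\nabla\G(x)|\lesssim|x|^{-1}\lesssim|\eta|^{-1/2}|y_0-p|^{-1/2}.$$
The first bound controls $\Gamma$, $\partial_{y_1}\Gamma$ and $\partial_{y_2}\Gamma$. The second, integrated in $p$, controls $\partial_{y_0}\Gamma$. Therefore
\begin{equation}\label{key}
|\Gamma(\eta,y)|+|\nabla_y\Gamma(\eta,y)|\lesssim|\eta|^{-1/2}\qquad\text{for all }y\in J^3.
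\end{equation}

Define $\Psi_j^\varepsilon$ by restricting the integral \eqref{Urysohn} to $\varepsilon\leqslant|\eta|\leqslant\pi$. On that set $\Gamma$ has bounded second derivatives, and $Y_j[u]$ is affine in $u$. By Taylor's formula, $\Psi_j^\varepsilon:U\to C(\T)$ is of class $C^1$, and its derivative is obtained under the integral sign. By \eqref{key}, as $\varepsilon\to0$, the maps $\Psi_j^\varepsilon$ and their derivatives converge uniformly on $U$, in the uniform norm and the operator norm respectively, with error $O(\sqrt\varepsilon)$. Hence the limit $\Psi_j$ is of class $C^1$, and
\begin{equation}\label{derivative}
\Psi_j'(u)h\,(\theta)=\int_{-\pi}^{\pi}\nabla_y\Gamma\big(\eta,Y_j[u](\theta,\eta)\big)\cdot\big(h_j(\theta),h_1(\theta+\eta),h_2(\theta+\eta)\big)\,d\eta.
\end{equation}
This proves the proposition.
\end{proof}

\section{Spectral study}\label{sec3}

\subsection{Linearized operator}

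For $r,\rho>0$ and $n\geqslant1$, the addition formula \eqref{addition} gives
\begin{equation}\label{gn}
g_n(r,\rho):=\int_{-\pi}^{\pi}\G(r-\rho e^{\ii\eta})\cos(n\eta)\,d\eta=I_n\big(\lambda\min(r,\rho)\big)K_n\big(\lambda\max(r,\rho)\big).
\end{equation}
In particular $g_n(1,b)=g_n(b,1)=\Lambda_n$. We introduce the even integrable kernels $\kappa_{jk}(\eta):=\G(r_j-r_ke^{\ii\eta})$, and the angular velocities of the fluid on the two boundary circles of $A_b$,
\begin{equation}\label{omega}
\omega_j:=-\frac{\partial_r\psi_0(r_j)}{r_j}=-\frac{d}{dp}\Big|_{p=p_j}\psi_0\big(z(p,\theta)\big).
\end{equation}

\begin{prop}\label{linearized}
We have $\omega_2<0<\omega_1$, and $\partial_uF(\Omega,0)=\Omega\,\mathrm{Id}-L$ with
$$(Lh)_j:=\omega_jh_j-\kappa_{j1}*h_1+\kappa_{j2}*h_2.$$
For $h\in X_{\m}$ and $n\geqslant1$, we have $\widehat{Lh}(n)=L_n\widehat h(n)$, where
\begin{equation}\label{Ln}
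L_n:=\begin{pmatrix}P_n&\Lambda_n\\-\Lambda_n&Q_n\end{pmatrix},\qquad
\begin{aligned}
P_n&:=\omega_1-g_n(1,1)=\Omega_n(\lambda)-b\Lambda_1,\\
Q_n&:=\omega_2+g_n(b,b)=b^{-1}\Lambda_1-\Omega_n(\lambda b).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Take $u=0$ in \eqref{derivative}, so that $Y_j=(p_j,p_1,p_2)$. At this point $\partial_{y_1}\Gamma=\kappa_{j1}$ and $\partial_{y_2}\Gamma=-\kappa_{j2}$. Moreover $\psi_0(z(p,\theta))=\int_{\T}\Gamma(\eta,p,p_1,p_2)\,d\eta$, so \eqref{key} and \eqref{omega} give $\int_{\T}\partial_{y_0}\Gamma\,d\eta=-\omega_j$. Thus $\Psi'(0)=-L$. Since $L$ preserves zero means, the formula for $\partial_uF(\Omega,0)$ follows.

The divergence theorem gives $\nabla\psi_0(x)=-\int_{\partial A_b}\G(x-x')\nu(x')\,d\sigma(x')$, with $\nu$ the outward normal. Taking the first component at $x=r>0$, we get $-\partial_r\psi_0(r)=g_1(r,1)-b\,g_1(r,b)$. Hence
\begin{align*}
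\omega_1&=I_1(\lambda)K_1(\lambda)-b\Lambda_1=K_1(\lambda)\big[I_1(\lambda)-bI_1(\lambda b)\big],\\
\omega_2&=b^{-1}\Lambda_1-I_1(\lambda b)K_1(\lambda b)=b^{-1}I_1(\lambda b)\big[K_1(\lambda)-bK_1(\lambda b)\big].
\end{align*}
By \eqref{recurrence}, $xI_1(x)$ is strictly increasing and $xK_1(x)$ is strictly decreasing, so $\omega_2<0<\omega_1$. Finally, convolution with $\kappa_{jk}$ multiplies the $n$-th cosine coefficient by $g_n(r_j,r_k)$, which gives \eqref{Ln}.
\end{proof}

\subsection{Monotonicity of the eigenvalues}

\begin{lem}\label{monotone}
For all $r,\rho>0$, the sequence $(g_n(r,\rho))_{n\geqslant1}$ is positive and decreases strictly to $0$.
\end{lem}

\begin{proof}
Insert $|r-\rho e^{\ii\eta}|^2=(r+\rho)^2-4r\rho\cos^2\frac\eta2$ in \eqref{heat}, and expand the exponential of the second term. This gives
$$\G(r-\rho e^{\ii\eta})=\sum_{k\geqslant0}c_k\cos^{2k}\tfrac{\eta}{2},\qquad c_k:=\frac{(r\rho)^k}{4\pi\,k!}\int_0^\infty e^{-\lambda^2\tau-\frac{(r+\rho)^2}{4\tau}}\frac{d\tau}{\tau^{k+1}}>0.$$
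The terms are non-negative and their sum is integrable, so we may integrate term by term against $\cos(n\eta)$. By the binomial formula,
$$g_n(r,\rho)=2\pi\sum_{k\geqslant n}\frac{c_k}{4^k}\binom{2k}{k+n}.$$
When $n$ increases by one, a positive term is lost and each remaining binomial coefficient decreases. The limit is $0$ by the Riemann--Lebesgue lemma.
\end{proof}

\begin{prop}\label{spectrum}
There is $N(\lambda,b)\geqslant2$ such that \eqref{threshold} holds exactly for $\m\geqslant N(\lambda,b)$. For such $\m$:
\begin{enumerate}[label=(\roman*)]
\item The eigenvalues of $L_{\m}$ are the numbers $\Omega_{\m}^\pm$ in \eqref{speeds}, and $\omega_2<Q_{\m}<\Omega_{\m}^-<\Omega_{\m}^+<P_{\m}<\omega_1$.
\item For $n>\m$, neither $\Omega_{\m}^-$ nor $\Omega_{\m}^+$ is an eigenvalue of $L_n$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{monotone}, we have the strictly monotone limits
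$$P_n\nearrow\omega_1,\qquad Q_n\searrow\omega_2,\qquad\Lambda_n\searrow0.$$
So $P_n-Q_n-2\Lambda_n$ increases to $\omega_1-\omega_2>0$, and it is negative for $n=1$ by \eqref{Ln}. After division by $b$, condition \eqref{threshold} reads $P_{\m}-Q_{\m}-2\Lambda_{\m}>0$. This proves the first claim.

The characteristic polynomial of $L_n$ is
$$\chi_n(\Omega)=\Lambda_n^2-(P_n-\Omega)(\Omega-Q_n).$$
The roots of $\chi_{\m}$ are $\frac12(P_{\m}+Q_{\m})\pm\frac12\sqrt{(P_{\m}-Q_{\m})^2-4\Lambda_{\m}^2}$. They are real and distinct, they lie in $(Q_{\m},P_{\m})$, and by \eqref{Ln} they coincide with \eqref{speeds}. This is (i). If $\Omega$ is one of these roots and $n>\m$, then
$$(P_n-\Omega)(\Omega-Q_n)>(P_{\m}-\Omega)(\Omega-Q_{\m})=\Lambda_{\m}^2>\Lambda_n^2.$$
Hence $\chi_n(\Omega)<0$, which is (ii).
\end{proof}

\section{Bifurcation from simple eigenvalues}\label{sec4}

Fix $\m\geqslant N(\lambda,b)$ and $\Omega_*\in\{\Omega_{\m}^-,\Omega_{\m}^+\}$. The vector $\xi:=(\Lambda_{\m},\Omega_*-P_{\m})$ spans $\ker(\Omega_*-L_{\m})$, and both of its components are non-zero. Put $h_*(\theta):=\xi\cos(\m\theta)$ and $T:=\partial_uF(\Omega_*,0)=\Omega_*\mathrm{Id}-L$.

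\begin{prop}\label{hypotheses}
The following hold in $X_{\m}$.
\begin{enumerate}[label=(\roman*)]
\item The map $F$ is of class $C^1$, and $\partial_\Omega\partial_uF=\mathrm{Id}$.
\item The kernel of $T$ is $\R h_*$.
\item The range of $T$ is closed and has codimension one.
\item The function $h_*$ is not in the range of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{(i)} This follows from Proposition \ref{regularity} and the definition of $F$.

\noindent\textbf{(ii)} An element $h$ of $X_{\m}$ is determined by the coefficients $\widehat h(n)$ with $n\in\{\m,2\m,\dots\}$, and $Th=0$ means that $(\Omega_*-L_n)\widehat h(n)=0$ for these $n$. By Proposition \ref{spectrum}, this is equivalent to $\widehat h(\m)\in\R\xi$ and $\widehat h(n)=0$ for $n>\m$.

\noindent\textbf{(iii)} The operator $T$ is the sum of the constant matrix $\operatorname{diag}(\Omega_*-\omega_1,\Omega_*-\omega_2)$ and of convolutions with the kernels $\pm\kappa_{jk}$. The matrix is invertible by Proposition \ref{spectrum}(i). The convolutions are compact: approximating $\kappa_{jk}$ in $L^1(\T)$ by even trigonometric polynomials exhibits them as norm limits of operators of finite rank. Hence $T$ is Fredholm of index zero, and (iii) follows from (ii).

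\noindent\textbf{(iv)} If $Th=h_*$, then $(\Omega_*-L_{\m})\widehat h(\m)=\xi$. So the non-zero vector $\xi$ lies in both the kernel and the range of $\Omega_*-L_{\m}$. This is impossible, since $L_{\m}$ has two distinct eigenvalues and is therefore diagonalizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{hypotheses} and Theorem \ref{CR}, there is a continuous curve $s\in(-s_0,s_0)\mapsto(\Omega(s),u(s))\in\R\times(U\cap X_{\m})$ of zeros of $F$, with $\Omega(0)=\Omega_*$ and $u(s)=sh_*+o(s)$. It remains to show that the interfaces are regular.

On $J\times\T$, consider the relative stream function
$$H_s(p,\theta):=\psi_{u(s)}\big(z(p,\theta)\big)+\Omega(s)\,p.$$
For $u,\tilde u\in U$, the symmetric difference of $D_u$ and $D_{\tilde u}$ has area at most $4\pi\|u-\tilde u\|_\infty$. By \eqref{elliptic}, the map $s\mapsto H_s$ is therefore continuous with values in $C^{1+\beta}(J\times\T)$, for every $\beta\in(0,1)$.

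Fix $j\in\{1,2\}$ and write $f_s:=p_j+u_j(s)$. The function $(s,\theta)\mapsto\partial_pH_s(f_s(\theta),\theta)$ is continuous. At $s=0$ it equals $\Omega_*-\omega_j\neq0$, by \eqref{omega}. After shrinking $s_0$, independently of $\beta$, it is bounded away from zero on $[-s_0,s_0]\times\T$.

The equation $F=0$ says that $H_s(f_s(\theta),\theta)$ does not depend on $\theta$. Since $f_s$ is continuous, it coincides locally with the solution given by the implicit function theorem in two variables. Thus $f_s\in C^1(\T)$ and
$$f_s'(\theta)=-\frac{\partial_\theta H_s}{\partial_pH_s}\big(f_s(\theta),\theta\big).$$
This formula bounds $f_s$ in $C^1(\T)$, uniformly in $s$. Used once more, it bounds $f_s'$ in $C^\beta(\T)$ for every $\beta\in(0,1)$. Interpolating between continuity in $C(\T)$ and boundedness in $C^{1+\beta}(\T)$, with $\beta>\alpha$, we see that $s\mapsto f_s$ is continuous in $C^{1+\alpha}(\T)$ for every $\alpha\in(0,1)$.

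Both conditions in \eqref{criterion} now hold. So $D_{u(s)}$ is an $\m$-fold doubly-connected V-state with angular velocity $\Omega(s)$ and with boundary of class $C^{1+\alpha}$. For small $s\neq0$, both $u_1(s)$ and $u_2(s)$ have a non-zero $\m$-th Fourier coefficient, so neither interface is a circle. The two choices of $\Omega_*$ give two distinct curves, because $\Omega_{\m}^-\neq\Omega_{\m}^+$.
\end{proof}

\appendix

\section{Formulae on modified Bessel functions}

The functions $I_n$ and $K_n$, $n\geqslant0$, are smooth and positive on $(0,\infty)$. From \cite[\S9.6]{AS64} we use
\begin{gather}
K_0(x)\sim-\log x\quad\text{and}\quad K_0'(x)=-K_1(x)\sim-\tfrac1x\qquad\text{as }x\to0^+,\label{small}\\
\big(xI_1(x)\big)'=xI_0(x),\qquad\big(xK_1(x)\big)'=-xK_0(x).\label{recurrence}
\end{gather}
The function $\G$ is the Laplace transform in time of the heat kernel \cite[\S6.22]{W44}:
\begin{equation}\label{heat}
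\G(x)=\frac1{2\pi}K_0(\lambda|x|)=\int_0^\infty e^{-\lambda^2\tau-\frac{|x|^2}{4\tau}}\,\frac{d\tau}{4\pi\tau}.
\end{equation}
For $0<r<\rho$, the addition formula \cite[\S11.3]{W44} is the Fourier expansion
\begin{equation}\label{addition}
K_0\big(\lambda|r-\rho e^{\ii\eta}|\big)=I_0(\lambda r)K_0(\lambda\rho)+2\sum_{n\geqslant1}I_n(\lambda r)K_n(\lambda\rho)\cos(n\eta).
\end{equation}
It gives \eqref{gn} for $r\neq\rho$, since $|r-\rho e^{\ii\eta}|$ is symmetric in $r$ and $\rho$. The case $r=\rho$ follows by dominated convergence, the left-hand side of \eqref{addition} being $O(|\eta|^{-1/2})$ uniformly as $r\to\rho$.

\section{Crandall--Rabinowitz's Theorem}

We use \cite[Thm.~1.7]{CR71} in the following form.

\begin{theo}\label{CR}
Let $V$ be an open neighborhood of $0$ in a real Banach space $X$. Let $F:\R\times V\to X$ be of class $C^1$, with $F(\Omega,0)=0$ for all $\Omega$, and suppose that $\partial_\Omega\partial_uF$ exists and is continuous. Assume that $T=\partial_uF(\Omega_*,0)$ has kernel $\R h_*$ with $h_*\neq0$, that its range is closed and of codimension one, and that $\partial_\Omega\partial_uF(\Omega_*,0)h_*$ is not in this range. Then there are $s_0>0$ and continuous maps $\Omega:(-s_0,s_0)\to\R$ and $\phi:(-s_0,s_0)\to X$, with $\Omega(0)=\Omega_*$ and $\phi(0)=0$, such that the zeros of $F$ in some neighborhood of $(\Omega_*,0)$ are the points $(\Omega,0)$ and the points $\big(\Omega(s),sh_*+s\phi(s)\big)$, $|s|<s_0$.
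\end{theo}

\begin{thebibliography}{99}

\bibitem{AS64} M. Abramowitz, I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{BGR26} V. Baroncini, C. Garc\'ia, E. Roulley, \emph{On stationary quasi-geostrophic shallow-water flows}, arXiv:2607.07541.

\bibitem{B82} J. Burbea, \emph{Motions of vortex patches}, Lett. Math. Phys. 6 (1982), 1--16.

\bibitem{CJS24} K. Choi, I.-J. Jeong, Y.-J. Sim, \emph{On existence of Sadovskii vortex patch: a touching pair of symmetric counter-rotating uniform vortex}, arXiv:2406.11379.

\bibitem{CR71} M. G. Crandall, P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{DZ78} G. S. Deem, N. J. Zabusky, \emph{Vortex waves: stationary ``V states'', interactions, recurrence, and breaking}, Phys. Rev. Lett. 40 (1978), 859--862.

\bibitem{HHMV16} F. de la Hoz, T. Hmidi, J. Mateu, J. Verdera, \emph{Doubly connected V-states for the planar Euler equations}, SIAM J. Math. Anal. 48 (2016), 1892--1928.

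\bibitem{DHR19} D. G. Dritschel, T. Hmidi, C. Renault, \emph{Imperfect bifurcation for the quasi-geostrophic shallow-water equations}, Arch. Ration. Mech. Anal. 231 (2019), 1853--1915.

\bibitem{G26} C. Garc\'ia, \emph{Survey on periodic vortex patches}, arXiv:2607.12577.

\bibitem{HMW20} Z. Hassainia, N. Masmoudi, M. H. Wheeler, \emph{Global bifurcation of rotating vortex patches}, Comm. Pure Appl. Math. 73 (2020), 1933--1980.

\bibitem{H26} T. Hmidi, \emph{Rotating vortex patches: rigidity, bifurcation, and unified structures}, arXiv:2609.07895.

\bibitem{HMV13} T. Hmidi, J. Mateu, J. Verdera, \emph{Boundary regularity of rotating vortex patches}, Arch. Ration. Mech. Anal. 209 (2013), 171--208.

\bibitem{HXX23} T. Hmidi, L. Xue, Z. Xue, \emph{Unified theory on V-states structures for active scalar equations}, arXiv:2312.02874.

\bibitem{HXX25} T. Hmidi, L. Xue, Z. Xue, \emph{Doubly connected V-states in geophysical models: a general framework}, Calc. Var. Partial Differential Equations 65 (2026); arXiv:2504.08143.

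\bibitem{L33} L. Lichtenstein, \emph{Gleichgewichtsfiguren rotierender Fl\"ussigkeiten}, Springer, 1933.

\bibitem{R22} E. Roulley, \emph{Vortex rigid motion in quasi-geostrophic shallow-water equations}, arXiv:2202.00404 (February 2022). Journal version: Asymptot. Anal. 133 (2023), 397--446.

\bibitem{S70} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{W44} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
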